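\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\medskip\noindent PROOF: }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{Coupling constant metamorphosis for arbitrary symmetry operators in $n$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coupling constant metamorphosis (CCM) replaces a Schr\"odinger operator $H+\alpha U$ by $U^{-1}(H+b)$. The known results on its action on higher order symmetries assume that these depend on $\alpha$ in a prescribed way. We remove this assumption, in every dimension $n$. For all but finitely many $\alpha$, the symmetries of order at most $N$ are spanned by operators polynomial in $\alpha$, and a single sharp inequality bounds both the orders of their transforms and the number of exceptional $\alpha$. If $H+\alpha U$ is $N$th order superintegrable for an explicit finite number of values of $\alpha$, then the transformed system is superintegrable for every $b$, and of order $O(N^{2n-1})$ for generic $b$. The order is not preserved in general. For superintegrable systems in 2 dimensions it can double, and for systems with fewer symmetries and $n$ even it can grow like $N^n$.
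\end{abstract}

\section{Introduction}
Coupling constant metamorphosis \cite{HGDR} and the St\"ackel transform \cite{BKM} exchange the energy of a Hamiltonian system with a parameter in its potential. They relate superintegrable systems on different manifolds and underlie the classification of the 2nd order systems, see the review \cite{MPW}. There are also versions with several parameters \cite{SB}, and applications to quantum St\"ackel systems \cite{BM}.

For quantum symmetries of higher order the basic result is due to Kalnins, Miller and Post \cite[Theorem 8]{KMP}. Working in 2 dimensions, they showed that a symmetry of $H+\alpha U$ of the form
\be\label{kmp}
K(\alpha)=\sum_{j=0}^{[N/2]}\alpha^jK_{N-2j},\qquad \ord K_{N-2j}\le N-2j,
\ee
gives a symmetry of $U^{-1}(H+b)$ of order at most $N$. They left open whether (\ref{kmp}) accounts for all cases. The later treatments known to us retain an assumption of polynomial dependence on $\alpha$, \cite{PW,Post}, \cite[Section 8.4]{MPW}. To use them one must first find the symmetries and inspect their form, and then check that the transforms are still independent.

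Here we show that none of this is necessary. Theorem \ref{structure} describes the dependence of all symmetries on $\alpha$, with no hypothesis, and bounds the orders of the transforms by an inequality which is attained for every $N$. Theorem \ref{super} shows that CCM preserves superintegrability. It is enough to know the original system at finitely many values of $\alpha$, and the symmetries at different values need not be related in any way. (For one fixed integral of a magnetic flow, a passage from finitely many energies to all energies appears in \cite{AV}.) Example \ref{double} and Theorem \ref{lower} answer the question of \cite{KMP} in the negative: the order can increase, however the symmetries are chosen, and in general no bound linear in $N$ exists.

We use the following definitions. Let $M$ be a connected $n$-dimensional manifold with a smooth pseudo-Riemannian metric $g$, or a complex manifold with a holomorphic metric. Let $\cD$ be the algebra of scalar differential operators on $M$ with complex smooth (respectively holomorphic) coefficients, and $\cD_m$ the space of those of order at most $m$. We fix $H\in\cD_2$ with principal symbol $\cH_0=\sum g^{ij}p_ip_j$. The main case is $H=\Delta+V$, but first order terms are allowed. We also fix a nowhere vanishing function $U$, real if $M$ is real, and for $\alpha,b\in\C$ we put
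$$H(\alpha)=H+\alpha U,\qquad \tilde H=\tilde H(b)=U^{-1}(H+b).$$
A {\bf symmetry} of an operator is an element of $\cD$ that commutes with it. The space of symmetries of $H(\alpha)$ in $\cD_N$ is denoted $\bS_N(\alpha)$.

Symmetries $S_1,\dots,S_r$, with $S_1$ the Hamiltonian, are {\bf independent} if the ordered monomials $S_1^{i_1}\cdots S_r^{i_r}$ are linearly independent. The system is {\bf superintegrable} of order at most $N$ if it has $2n-1$ independent symmetries in $\cD_N$. A stronger requirement is that the principal symbols of the $S_j$ be functionally independent on an open subset of phase space. Theorem \ref{super} assumes the weaker property and yields the stronger one, so it applies with either definition.

The principal symbol of a symmetry is a Killing tensor. We need three standard facts, see \cite{Thompson,HTY}. A Killing tensor of order $m$ is determined by its $m$-jet at any point. In flat space its Cartesian components are polynomials. The dimension $\kappa_m$ of the space of Killing tensors of order $m$ satisfies
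\be\label{dtt}
\kappa_m\le\frac1{m+1}\binom{n+m}{m}\binom{n+m-1}{m}.
\ee

Section 2 sets up the transform, Section 3 contains the structure theorem, and Section 4 applies it to superintegrability. In Section 5 we construct systems for which the order grows quickly.

\section{Operator coupling constant metamorphosis}
Consider the algebras of symmetries that are polynomial in the parameter,
$$\cA=\{K\in\cD[\alpha]:[K,H(\alpha)]=0\},\qquad
\tilde\cA=\{L\in\cD[b]:[L,\tilde H(b)]=0\}.$$
The {\bf weight} of $K=\sum_j\alpha^jK^{(j)}$ is $\max_j(\ord K^{(j)}+2j)$. Thus (\ref{kmp}) says that $K$ has weight at most $N$. The substitution in the next theorem is the one in \cite{KMP}. We derive its properties from the usual description of the symmetries of an equation modulo a left ideal, as in \cite{Eastwood}.

\begin{theorem}\label{iso}
The map
$$K=\sum_j\alpha^jK^{(j)}\ \longmapsto\ \tilde K=\sum_jK^{(j)}(-\tilde H)^j$$
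is an algebra isomorphism $\cA\to\tilde\cA$ that takes $\alpha$ to $-\tilde H$ and $H(\alpha)$ to $-b$. Its inverse is $\sum_j b^jL^{(j)}\mapsto\sum_j L^{(j)}(-H(\alpha))^j$. The order of $\tilde K$ is at most the weight of $K$.
\end{theorem}

\pf Let $\cJ$ be the left ideal of $\cD[\alpha,b]$ generated by
$$P=H(\alpha)+b=U(\tilde H+\alpha).$$
The set $\cN=\{A:\cJ A\subset\cJ\}$ is a subalgebra, and $\cJ$ is a two-sided ideal in it. Since $P$ is monic in $b$, each class modulo $\cJ$ has a unique representative $K\in\cD[\alpha]$. We have $PK\equiv[H(\alpha),K]$ modulo $\cJ$, and this commutator lies in $\cD[\alpha]$. Hence $K\in\cN$ if and only if $K\in\cA$, so $\cA\cong\cN/\cJ$.

The ideal $\cJ$ is also generated by $\tilde H+\alpha$, which is monic in $\alpha$. The same argument gives $\tilde\cA\cong\cN/\cJ$. Division with remainder gives the formulas for passing from one representative to the other, and the bound on the order is immediate. Q.E.D.

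\begin{corollary}
Suppose $H$ is formally self-adjoint with respect to a density $dv$. Then the transform of $K^*$ is the formal adjoint of $\tilde K$ with respect to $U\,dv$.
\end{corollary}

\pf Write $K-\tilde K=QP$. Since $PK=KP$ and $P\tilde K=U\tilde KU^{-1}P$, we can multiply by $P$ on the left and cancel it on the right to get $PQ=K-U\tilde KU^{-1}$. Taking adjoints gives $K^*-U^{-1}\tilde K^*U=Q^*P\in\cJ$. Q.E.D.

\medskip
The family $\tilde H(b)=U^{-1}H+bU^{-1}$ satisfies our standing assumptions for the metric $\tilde g=Ug$, and its transform is $H(\alpha)$. Every result below can therefore be applied in both directions. If $H=\Delta+V$ and $n\ge2$, the covariance of the conformal Laplacian shows that $\tilde H$ is locally gauge equivalent to a Schr\"odinger operator:
$$U^{-\frac{n-2}4}\,\tilde H\,U^{\frac{n-2}4}
=\Delta_{\tilde g}+\frac{V+b}{U}+\frac{n-2}{4(n-1)}\left(\frac{R_g}{U}-R_{\tilde g}\right),$$
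where $R_g,R_{\tilde g}$ are the scalar curvatures.

\section{$N$th order operator symmetries}
We now show that $\cA$ accounts for all symmetries, apart from those that exist only at isolated values of the coupling constant.

\begin{theorem}\label{structure}
For every $N$ there are $K_1,\dots,K_d\in\cA$, of order at most $N$ and of weights $w_1\le\dots\le w_d$, with the following properties.
\begin{enumerate}
\item The operators $K_i(\alpha)$ are linearly independent for every $\alpha\in\C$. The number $\epsilon(\alpha)=\dim\bS_N(\alpha)-d\ge0$ is zero for all but finitely many $\alpha$.
\item Every family $K(\alpha)\in\bS_N(\alpha)$ that is analytic near a point $\alpha_0$ equals $\sum_if_i(\alpha)K_i(\alpha)$ there, with analytic scalar functions $f_i$.
\item Each $\tilde K_i$ is a symmetry of $\tilde H(b)$ of order at most $w_i$, and
\be\label{main}
\sum_{i=1}^d(w_i+1)+2\sum_{\alpha\in\C}\epsilon(\alpha)\ \le\ \sum_{m=0}^N(m+1)\kappa_m .
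\ee
The right-hand side is at most $\binom{n+N}{n}^2$.
\end{enumerate}
\end{theorem}

\pf We first reduce the symmetry condition to a finite matrix equation. Choose a vector space complement $\cP_m$ of $\cD_{m-1}$ in $\cD_m$ for each $m$. Write $[H,\cdot\,]=T_0+T_1$, where $T_0\cP_m\subset\cP_{m+1}$ and $T_1\cP_m\subset\cD_m$. The principal symbol identifies the kernel of $T_0$ in $\cP_m$ with the Killing tensors of order $m$. Choose a projection $\pi$ onto $\ker T_0$ that preserves each $\cP_m$, and a linear map $G$ with
$$G\cP_0=0,\qquad G\cP_{m+1}\subset\cP_m,\qquad GT_0=1-\pi.$$
Put $B(\alpha)=GT_1+\alpha G[U,\cdot\,]$. The map $GT_1$ lowers the order by at least 1, and $G[U,\cdot\,]$ lowers it by at least 2. Hence $B$ is nilpotent on $\cD_N[\alpha]$ and does not increase weights. It follows that $\Phi=(1+B)^{-1}$ is polynomial in $\alpha$ and preserves order and weight.

If $K\in\bS_N(\alpha)$, then applying $G$ to $[H(\alpha),K]=0$ gives $(1+B(\alpha))K=\pi K$. Let $E_1,\dots,E_\kappa$ be a basis of $\ker T_0\cap\cD_N$ with $E_j\in\cP_{m_j}$. We have shown that $K=\Phi(\alpha)\sum_jc_jE_j$ for a unique $c\in\C^\kappa$. Conversely, such an operator is a symmetry exactly when
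$$\sum_jc_j\,[H(\alpha),\Phi(\alpha)E_j]=0.$$
The $j$th commutator has weight at most $m_j+1$. The coefficients of the powers of $\alpha$ in these commutators span a finite dimensional subspace of $\cD$. In a basis of that subspace the condition reads $\Theta(\alpha)c=0$, where $\Theta$ is a polynomial matrix whose $j$th column has degree at most $(m_j+1)/2$.

Let $\kappa-d$ be the rank of $\Theta$ over $\C(\alpha)$. The kernel of $\Theta$ in $\C[\alpha]^\kappa$ has a torsion free quotient, so it is a free direct summand of rank $d$. Take a basis as the columns of a $\kappa\times d$ matrix $C$, and put $K_i=\Phi\sum_jC_{ji}E_j$. The matrix $C(\alpha)$ has rank $d$ for every $\alpha$, and $\Theta(\alpha)$ has rank $\kappa-d-\epsilon(\alpha)$. This proves part 1.

For part 2, choose $d$ linear functionals, each the value of a coefficient at a point of $M$, whose matrix on the $K_i(\alpha_0)$ is invertible. By Cramer's rule there are analytic $f_i$ such that these functionals vanish on $K-\sum f_iK_i$. Near $\alpha_0$ this difference is zero whenever $\epsilon(\alpha)=0$, hence identically.

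For part 3 we use a minimal basis in the sense of Forney \cite{Forney}, with weighted degrees. We have $w_i=\max_j(2\deg C_{ji}+m_j)$, which is the degree in $t$ of the $i$th column of the matrix $\hat C=(t^{m_j}C_{ji}(t^2))$. Choose $C$ so that $\sum w_i$ is minimal. Then the leading coefficient vectors of the columns of $\hat C$ are linearly independent. Indeed, those of even and of odd degree have disjoint supports, so a relation would give a relation among columns of one parity. If $w_i$ is the largest weight in that relation, we could lower it by adding to column $i$ of $C$ constant multiples of $\alpha^{(w_i-w_l)/2}$ times the other columns $l$ involved.

Consequently some maximal minor of $\hat C$ has degree $\sum w_i$. Writing $C_J$ for the minor of $C$ with row set $J$, we obtain a set $J_0$ with
\be\label{minor1}
\sum_iw_i=2\deg C_{J_0}+\sum_{j\in J_0}m_j.
\ee
Now select $\kappa-d$ rows of $\Theta$ that are independent over $\C(\alpha)$, and let $\Theta^J$ be their minor with the columns in $J$ deleted. (An empty minor is 1.) These rows span the annihilator of the columns of $C$. By the duality of Pl\"ucker coordinates, $\Theta^J=\pm\gamma\,C_J$ for all $J$, with one nonzero $\gamma\in\C(\alpha)$. The $C_J$ have no common zero, so $\gamma$ is a polynomial. At any $\alpha_0$ the rank of $\Theta$ drops by $\epsilon(\alpha_0)$, so every $\Theta^J$ vanishes there to at least that order, and therefore so does $\gamma$. Thus
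\be\label{minor2}
2\deg C_{J_0}+2\sum_\alpha\epsilon(\alpha)\le2\deg\Theta^{J_0}\le\sum_{j\notin J_0}(m_j+1).
\ee
Relations (\ref{minor1}) and (\ref{minor2}) give (\ref{main}). By (\ref{dtt}) its right-hand side is at most
$$\binom{n+N}{N}\sum_{m=0}^N\binom{n+m-1}{m}=\binom{n+N}{n}^2.$$
The statement about $\tilde K_i$ is Theorem \ref{iso}. Q.E.D.

\medskip
The inequality says that any increase of order is paid for by Killing tensors that do not extend to symmetries.

\begin{corollary}\label{defect}
Let $s_m$ be the value of $\dim\bS_m(\alpha)-\dim\bS_{m-1}(\alpha)$ for generic $\alpha$. Let $N_1\le\dots\le N_d$ list the integers $0\le m\le N$, each $s_m$ times. Then $w_i\ge N_i$ and
$$\sum_i(w_i-N_i)+2\sum_\alpha\epsilon(\alpha)\le\delta,\qquad\delta=\sum_{m=0}^N(m+1)(\kappa_m-s_m).$$
In particular $\ord\tilde K_i\le N+\delta$, and there are at most $\delta/2$ exceptional values of $\alpha$.
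\end{corollary}

\pf The operators $K_1(\alpha),\dots,K_i(\alpha)$ are linearly independent and of order at most $w_i$, so $w_i\ge N_i$. Now subtract $\sum(N_i+1)=\sum(m+1)s_m$ from (\ref{main}). Q.E.D.

\medskip
Either term on the left can use up all of $\delta$.

\begin{example}
Let $H(\alpha)=\partial_x^2+\alpha/x^2$ on $x>0$. It is classical, compare \cite{BC}, that this operator has a symmetry of odd order exactly when $\alpha=-j(j+1)$ with $j=0,1,\dots$, and that the least such order is $2j+1$. The $K_i$ can be taken to be the powers of $H(\alpha)$. Each odd $m\le N$ contributes 1 to $\epsilon(\alpha)$ at $(m+1)/2$ values of $\alpha$. Hence (\ref{main}) is an equality for every $N$.
\end{example}

\begin{example}
For $k\ge2$ take the metric $dy^2+\sum_{j=1}^ky^{2j}dz_j^2$ and
$$H(\alpha)=\Delta+\alpha+\sum_{j=1}^{k-1}y^j(\alpha z_j-z_{j+1}),$$
on a small ball where $y>0$ and $U>0$. The scalar curvature is a nonzero multiple of $y^{-2}$. A Killing vector therefore annihilates $y$ and commutes with $\partial_y$, so it preserves each $dz_j^2$ and is a translation in $z$. Thus $\kappa_1=k$, and $\bS_1(\alpha)$ is spanned by
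$$K_1=1,\qquad K_2=\sum_{j=1}^k\alpha^{j-1}\partial_{z_j}.$$
The first order symmetry $K_2$ has a transform of order $w_2=2k-1$. Both sides of (\ref{main}) equal $2k+1$.
\end{example}

Note: If $M$ is a domain in flat space and $H(\alpha)$ has polynomial coefficients, then so has every symmetry. Indeed, by descending induction on $m$, the Poisson bracket of $\cH_0$ with the order $m$ part of its symbol is a polynomial. All sufficiently high $x$-derivatives of that part are then Killing tensors, hence polynomials.

\section{Superintegrable systems}
Independent symmetries could have transforms that become dependent at special values of $b$. We deal with this by counting dimensions. The following lemma adapts the leading term method familiar from Ziglin's lemma \cite{Ziglin} and from Newton--Okounkov bodies \cite{KK}.

\begin{lemma}\label{count}
Let $m\ge2$, and suppose that the symmetries of $H$ in $\cD_m$ form a space of dimension greater than $(m+1)^{r-1}$. Then $r$ of them, including $H$, have functionally independent principal symbols.
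\end{lemma}

\pf Take coordinates $x$ centered at a point of $M$, and order the monomials in $y=(x,p)$ by degree and then lexicographically. For a nonzero symmetry $S\in\cD_m$ let $y^{v(S)}$ be the least monomial in the Taylor series of its principal symbol. A nonzero Killing tensor of order at most $m$ has a nonzero $m$-jet, so $v(S)$ exists and lies in $\{0,\dots,m\}^{2n}$.

Gaussian elimination gives a basis of the symmetries with distinct vectors $v(S)$. A subspace of dimension $r-1$ projects injectively onto some $r-1$ coordinates, so it contains at most $(m+1)^{r-1}$ of these vectors. Since $v(H)\ne0$, there are symmetries $S_1=H,S_2,\dots,S_r$ with linearly independent $v(S_i)$. Let $\sigma_i$ be their principal symbols, and choose a nonzero $r\times r$ minor of the matrix with rows $v(S_i)$. The corresponding minor of $(y_l\,\partial\sigma_i/\partial y_l)$ contains $y^{v(S_1)+\dots+v(S_r)}$ with a nonzero coefficient. Q.E.D.

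\medskip
For $N\ge2$ put
$$W=W(n,N)=\min_{t=0,1,2,\dots}\ \frac1{t+1}\binom{n+N+2t}{n}^2 .$$
The choices $t=0$ and $t=N$ show that $W\le\binom{n+N}{n}^2$, and that $W=O(N^{2n-1})$ for fixed $n$.

\begin{theorem}\label{super}
Suppose that, for at least $W/2$ values of $\alpha$, the operator $H+\alpha U$ has $r$ independent symmetries of order at most $N$.
\begin{enumerate}
\item For all but countably many $b$, the operator $U^{-1}(H+b)$ has $r$ independent symmetries of order less than $W$.
\item For every $b$, it has $r$ symmetries of order less than $r!\,W^r$, including itself, with functionally independent principal symbols.
\end{enumerate}
\end{theorem}

\pf Let $t$ give the minimum, and apply Theorem \ref{structure} with order $N+2t$. Among the given values choose $\alpha_0$ with $\epsilon(\alpha_0)$ least, and let $\ell$ be the number of $i$ with $w_i\ge W$. By (\ref{main}),
$$W(\ell+\epsilon(\alpha_0))<\sum_i(w_i+1)+2\sum_\alpha\epsilon(\alpha)\le(t+1)W.$$
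So the $K_i(\alpha_0)$ with $w_i<W$ span a subspace of codimension at most $t$ in $\bS_{N+2t}(\alpha_0)$.

Let $S_1=H(\alpha_0),S_2,\dots,S_r$ be the given symmetries. For each $j\ge2$, some nontrivial combination of $S_j,S_1S_j,\dots,S_1^tS_j$ lies in this subspace. Hence there are $L_j\in\cA$ of weight less than $W$, and nonzero polynomials $f_j$, such that
$$L_j(\alpha_0)=f_j(S_1)S_j.$$
Since $S_1$ commutes with the $S_j$, the symmetries $S_1,L_2(\alpha_0),\dots,L_r(\alpha_0)$ are again independent.

The monomials $H(\alpha)^{i_1}L_2^{i_2}\cdots L_r^{i_r}$ are then linearly independent over $\C[\alpha]$, because a relation could be divided by a power of $\alpha-\alpha_0$ and evaluated at $\alpha_0$. By Theorem \ref{iso}, the elements $\tilde H^{i_0}b^{i_1}\tilde L_2^{i_2}\cdots\tilde L_r^{i_r}$ are linearly independent over $\C$. In other words, the monomials in $\tilde H,\tilde L_2,\dots,\tilde L_r$ are independent over $\C[b]$. Any finite set of them remains independent at all but finitely many $b$. This proves part 1.

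Let $w<W$ be the largest order among $\tilde H$ and the $\tilde L_j$, and put $q=r!\,w^{r-1}$. For all but countably many $b$, the symmetries of $\tilde H(b)$ in $\cD_{qw}$ form a space of dimension at least
$$\binom{q+r}{r}\ge\frac{(q+1)^r}{r!}>(qw+1)^{r-1}.$$
By part 1 of Theorem \ref{structure}, applied to $\tilde H(b)$, this dimension is never below its generic value. The bound thus holds for every $b$, and Lemma \ref{count} gives part 2. Q.E.D.

\begin{corollary}\label{equiv}
The following are equivalent: $H(\alpha)$ is superintegrable for uncountably many $\alpha$; it is superintegrable for all $\alpha$; $\tilde H(b)$ is superintegrable for uncountably many $b$; it is superintegrable for all $b$.
\end{corollary}

\pf Among uncountably many values, infinitely many share one order $N$. Apply Theorem \ref{super} with $r=2n-1$ in both directions. Q.E.D.

\medskip
Note: Theorems \ref{structure} and \ref{super} also hold for classical systems, with the same proofs. One replaces $\cD$ by the polynomials in the momenta, the commutator by the Poisson bracket, and Theorem \ref{iso} by the classical CCM of \cite{HGDR}.

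\begin{example}\label{double}
(Doubling of the order.) For $N\ge2$ let
$$H(\alpha)=\partial_x^2+\partial_y^2-N^2x^2-y^2+2\alpha y,\qquad y>0.$$
This system is superintegrable of order at most $N$ for every $\alpha$. Its transform lives on the Darboux space with metric $2y(dx^2+dy^2)$. For all but countably many $b$ it is superintegrable of order $2N$ and of no lower order.
\end{example}

\pf The system has the symmetries
$$L=\partial_x^2-N^2x^2,\qquad K_\pm=(\partial_x\pm Nx)\bigl(\partial_y\mp(y-\alpha)\bigr)^N,$$
with $[L,K_\pm]=\pm2NK_\pm$ and $\tilde L=L$. The operator $K_+-K_-$ has order $N$. Let $h=-(p_x^2+p_y^2)/(2y)$. Then $\tilde K_\pm$ has order $2N+1$ and principal symbol $(\pm h)^Np_x$, while $\tilde K_+-(-1)^N\tilde K_-$ has order $2N$ and principal symbol $2Nh^{N-1}(p_xp_y+xh)$. Decomposing monomials into eigenvectors of $[L,\cdot\,]$ shows that each of these two combinations forms an independent triple with $L$ and its Hamiltonian. This gives the upper bounds.

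Translation of $y$ by $\alpha$ turns $H(\alpha)$ into $H(0)+\alpha^2$. Symmetries have polynomial coefficients, and writing them in terms of ladder operators shows that $\cA$ is spanned over $\C[\alpha,H(\alpha),L]$ by the powers of $K_+$ and $K_-$. By Theorems \ref{iso} and \ref{structure}, for all but countably many $b$ every symmetry of $\tilde H(b)$ has the form
$$S=P_0+\sum_{j=1}^J\bigl(P_j\tilde K_+^j+P_{-j}\tilde K_-^j\bigr),\qquad P_j\in\C[\tilde H,L].$$
Suppose $J\ge1$ and that $P_J,P_{-J}$ are not both zero. Each extreme term is obtained from $S$ by applying a polynomial of degree $2J$ in $[L,\cdot\,]$, and each commutator raises the order by at most 1. Hence $\ord S\ge\ord P_{\pm J}+J(2N-1)$.

If $\ord S<2N$, this forces $J=1$ with $P_{\pm1}$ constant. Then $S-P_0$ has order at least $2N$ and its principal symbol is not even in $p_x$. The principal symbol of $P_0$ is even in $p_x$, so they cannot cancel. Thus all symmetries of order less than $2N$ lie in $\C[\tilde H,L]$. Q.E.D.

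\section{Growth of the order}
Much larger increases come from small denominators. A symmetry may have a pole at each resonant value of $\alpha$, and clearing these poles raises the order of its transform. The difficulty is to show that no other symmetry does better.

\subsection{Resonances}
Let $a_i,a_i',\beta_i$, $1\le i\le k$, be real numbers. We consider two cases:
\begin{enumerate}
\item[(a)] all $3k$ numbers are algebraically independent over $\Q$;
\item[(b)] $\beta=0$, and the remaining $2k$ numbers are algebraically independent.
\end{enumerate}
The equations $\omega_i^2=a_i+a_i'\alpha$ define a curve $\Gamma$ in $(\alpha,\omega)$-space of degree at most $2^k$. It is irreducible, because the right-hand sides have distinct roots. Let $\Gamma^\circ$ be the part where all $\omega_i\ne0$. For $\mu=(\rho,m)\in\Q^k\times\Q^k$ we call the function
$$\lambda(\mu)=\rho\cdot\beta+m\cdot\omega$$
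on $\Gamma$ a {\bf frequency}. It is identically zero only if $\mu=0$ in case (a), and only if $m=0$ in case (b).

\begin{lemma}\label{zeros}
A frequency with $m\ne0$ has a zero on $\Gamma$. Two frequencies that are linearly independent over $\Q$ have no common zero. In particular, the zeros of a frequency that is not a multiple of any $\omega_i$ lie in $\Gamma^\circ$.
\end{lemma}

\pf The product of $\lambda(\mu)$ over all sign changes of the $\omega_i$ is a polynomial in $\alpha$ of degree $2^{k-1}$, with leading coefficient $\prod(\pm m_1\sqrt{a_1'}\pm\dots\pm m_k\sqrt{a_k'})\ne0$. So it has a root. At a common zero of two independent frequencies, the field $\Q(\alpha,a',\beta,\omega)$ would have transcendence degree at most $3k-1$ in case (a), and at most $2k-1$ in case (b). This is impossible, since the field contains the $a_i$. Q.E.D.

\begin{example}
(The anisotropic oscillator.) Take case (b) with $k=n\ge2$, and let $H(\alpha)=\sum H_i$, $H_i=\partial_i^2-\omega_i^2x_i^2$, on a domain where $U\ne0$. For nonresonant $\alpha$ all symmetries are polynomials in the $H_i$, so every element of $\cA$ commutes with $H_1$. Let $q=[N/(3n)]$, and let $m\in\{1,\dots,q\}^n$ be primitive. At a zero of $m\cdot\omega$ the $q^n$ operators
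$$\prod_i(\partial_i+\omega_ix_i)^{m_i}H_i^{j_i},\qquad 0\le j_i<q,$$
lie in $\bS_N(\alpha)$. They are linearly independent eigenvectors of $[H_1,\cdot\,]$ with a nonzero eigenvalue, so $\epsilon(\alpha)\ge q^n$. By Lemma \ref{zeros} this happens at more than $cN^n$ values of $\alpha$ for large $N$, with $c=c(n)>0$.

Thus both sides of (\ref{main}) are of size $N^{2n}$ here. For $n=2$ the system is superintegrable for infinitely many $\alpha$ but not for all, so ``uncountably'' cannot be weakened to ``infinitely'' in Corollary \ref{equiv}.
\end{example}

\subsection{Systems whose transforms have high order}
\begin{theorem}\label{lower}
Let $n=2k$. There is a constant $c=c(n)>0$ such that for all large $N$ the following systems exist, with real polynomial coefficients, on a domain in flat space of signature $(k,k)$. Each statement holds for all but finitely many $\alpha$ and $b$.
\begin{enumerate}
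\item[(a)] A system with first order terms such that $H(\alpha)$ has $2$ independent symmetries of order at most $N$, while every symmetry of $\tilde H(b)$ of order at most $cN^n$ is a polynomial in $\tilde H(b)$.
\item[(b)] For $n\ge4$, a system $H(\alpha)=\Delta+V+\alpha U$ with $k+2$ independent symmetries of order at most $N$, while $\tilde H(b)$ has at most $k+1$ independent symmetries of order at most $cN^{n/2}$.
\end{enumerate}
\end{theorem}

We first construct the systems and prove two lemmas. Use coordinates $u_1,\dots,u_k,v_1,\dots,v_k$. The formal Fourier transform $y_i=\partial_{v_i}$, $\partial_{y_i}=-v_i$ identifies the polynomial differential operators in $(u,v)$ with those in $(u,y)$. The word ``order'' will still refer to $(u,v)$, and we call the order in $(u,y)$ the {\bf degree}. Let
$$H(\alpha)=X+F(u),\qquad
X=\sum_{i=1}^k\Bigl((y_i+\beta_iu_i)\partial_{u_i}+(\omega_i^2u_i+\beta_iy_i)\partial_{y_i}\Bigr).$$
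In the original variables the second order part is $\sum\partial_{u_i}\partial_{v_i}$, there are no first order terms if $\beta=0$, and $U=-\sum a_i'u_iv_i$. We work on any domain where $U\ne0$. The polynomial $F$ and a vector $\tau$ are chosen as follows, with a large odd integer $R$ to be fixed later in terms of $n$ and $N$.
\begin{enumerate}
\item[(a)] Let $\tau=1$ if $k=1$, and $\tau=(1,-1,0,\dots,0)$ otherwise. Let $F$ be the sum of the nonconstant monomials $u^\rho$ for which either $|\rho|\le N$, or $\tau\cdot\rho=0$ and $|\rho|\le R$.
\item[(b)] Let $\tau=(0,\dots,0,1)$, let $q$ be the largest odd integer with $kq\le N$, and let
$$F=u_1^2+u_1^R(u_2+\dots+u_{k-1})+(u_1\cdots u_k)^q.$$
\end{enumerate}

On $\Gamma^\circ$ we can use the coordinates $z_i^\pm=y_i\pm\omega_iu_i$. For $\mu=(\rho,m)$ put
$$z^\mu=\prod_i(z_i^+)^{(\rho_i+m_i)/2}(z_i^-)^{(\rho_i-m_i)/2},$$
so that $Xz^\mu=\lambda(\mu)z^\mu$. Call $\mu$ {\bf admissible} if these exponents are nonnegative integers. The monomial $u^\rho$ is a combination of all admissible $z^{(\rho,m)}$, with coefficients that are finite and nonzero on $\Gamma^\circ$. In both cases, distinct monomials $z^\mu$ occurring in $F$ have distinct frequencies. In case (b) this is because the vectors $m$ coming from different terms of $F$ have different supports.

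The first order operator $E=\sum\tau_i(u_i\partial_{u_i}+y_i\partial_{y_i})$ commutes with $X$. The polynomial $EF$ has total degree at most $N$, and none of its monomials has frequency identically zero. So for all but finitely many $\alpha$ there is a polynomial $\chi(u,y)$ of total degree at most $N$ with $X\chi=EF$. Then $E+\chi$ is a symmetry of order at most $N$. In case (b) we also have the 2nd order symmetries $I_i=y_i^2-\omega_i^2u_i^2$. The leading symbols in $(u,y)$ of $H(\alpha)$, $E+\chi$ and the $I_i$ are algebraically independent. This gives the independent symmetries claimed for $H(\alpha)$.

To study the transform, allow coefficients rational in $(u,y)$. Write $H(\alpha)=f\partial_{u_1}+Y(\alpha)$, where $f=y_1+\beta_1u_1$, and $Y$ is free of $\partial_{u_1}$ and linear in $\alpha$. Every operator polynomial in $\alpha$ has a unique expansion $\sum_iA_i(\alpha)H(\alpha)^i$ with the $A_i$ free of $\partial_{u_1}$. We call the highest power of $\alpha$ in the $A_i$ its {\bf height}.

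\begin{lemma}\label{height}
If $K\in\cA$ and $\tilde K\in\cD_w[b]$, then $K$ has height at most $w$.
\end{lemma}

\pf For $A$ free of $\partial_{u_1}$ we have
$$\partial_{u_1}AH(\alpha)^i=\bigl([\partial_{u_1},A]-Af^{-1}Y\bigr)H(\alpha)^i+Af^{-1}H(\alpha)^{i+1}.$$
Thus left multiplication by $\partial_{u_1}$ raises the height by at most 1. So a polynomial operator of order at most $w$ that does not depend on $\alpha$ has height at most $w$.

Write $\tilde K=\sum b^jL^{(j)}$. By the note in Section 3, $K$ has polynomial coefficients, and hence so have the $U^sL^{(j)}$ for large $s$. Therefore $U^sK=\sum U^sL^{(j)}(-H(\alpha))^j$ has height at most $w$. The operator $U^s$ is free of $\partial_{u_1}$ and $\alpha$, and our ring has no zero divisors, so $K$ has the same height. Q.E.D.

\medskip
Let $\xi,\eta$ be the momenta dual to $u,y$, and let $h$ be the symbol of $X$. For $\mu\in\Q^{n}$ define
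$$D_\mu=\sum_{i,\pm}\frac{\rho_i\pm m_i}{2z_i^\pm}\,(\partial_{\eta_i}\pm\omega_i\partial_{\xi_i}).$$
We choose the sign of the Poisson bracket so that $\{\sigma,z^\mu\}=z^\mu D_\mu\sigma$. Note that $D_\mu h=\lambda(\mu)$.

\begin{lemma}\label{vanish}
Let $K\in\cA$ have height at most $w$, degree $\nu$ and leading symbol $\sigma$ in $(u,y)$. Fix $\mu_1\in\Q^n$ and put
$$\psi(\mu)=\lambda(\mu_1)D_\mu\sigma-\lambda(\mu)D_{\mu_1}\sigma,$$
which is linear in $\mu$.
\begin{enumerate}
\item If $z^\mu$ occurs in $F$, then $\psi(\mu)$ vanishes at every zero of $\lambda(\mu)$ in $\Gamma^\circ$.
\item For any $\mu$, if $\psi(\mu)$ vanishes at more than $Z=2^k(w+n+2)$ points of $\Gamma$, then it vanishes identically.
\end{enumerate}
\end{lemma}

\pf Write $K$ with derivatives on the right, and let $\sigma'$ be the part of its symbol of degree $\nu-1$. Since $X$ is a linear vector field, $[X,\cdot\,]$ acts on full symbols exactly as $\{h,\cdot\,\}$. The two leading parts of $[H(\alpha),K]=0$ are therefore
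$$\{h,\sigma\}=0,\qquad\{h,\sigma'\}=\{\sigma,F\}.$$
The operator $\{h,\cdot\,\}$ is diagonal on monomials in the $z_i^\pm$ and their dual momenta, and its eigenvalues are frequencies. As $\Gamma$ is irreducible, $\sigma$ contains only monomials of frequency identically zero. The component of frequency $\lambda(\mu)$ in the second equation is then
$$\lambda(\mu)\,\sigma'_\mu=F_\mu\,z^\mu D_\mu\sigma.$$
Here $\sigma'_\mu$ is regular on $\Gamma^\circ$, and the coefficient $F_\mu$ of $z^\mu$ in $F$ does not vanish there. This proves part 1.

Use $h$ as a coordinate in place of $\xi_1$. The leading symbols of the terms $A_iH(\alpha)^i$ cannot cancel, so $\sigma$ becomes a polynomial in $\alpha$ of degree at most $w$. By the chain rule and $D_\mu h=\lambda(\mu)$, the product $\psi(\mu)\prod_i z_i^+z_i^-$ becomes a polynomial in $(\alpha,\omega)$ of degree at most $w+n+2$, whose coefficients are functions of the new coordinates. Part 2 follows from B\'ezout's theorem. Q.E.D.

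\medskip\noindent PROOF OF THEOREM \ref{lower}: Let $w=[cN^n]$ in case (a) and $w=[cN^k]$ in case (b). Let $K$ be as in Lemma \ref{vanish}. We claim that, for small $c$ and a suitable $\mu_1$ with $\lambda(\mu_1)\not\equiv0$, the function $\psi(\mu)$ is identically zero for every $\mu$. Note that $\psi(\mu_1)=0$.

{\it Case (a).} Choose a basis $\mu_1,\dots,\mu_{n-1}$ of the hyperplane $\Pi=\{\tau\cdot\rho=0\}$, with $m\ne0$ for $\mu_1$. If $k\ge2$ we can take these vectors to be admissible, since $\Pi$ contains a vector for which all exponents of $z^\mu$ are positive. For $j\ge2$ the vectors $\mu_j+s\mu_1$, $s=0,1,\dots$, are admissible and pairwise nonproportional, and at most one has $m=0$. Choose $R$ so that more than $Z+1$ of them occur in $F$, for each $j$. By Lemmas \ref{zeros} and \ref{vanish}, $\psi(\mu_j)=\psi(\mu_j+s\mu_1)$ vanishes at more than $Z$ points, hence identically. So $\psi=0$ on $\Pi$.

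The $\psi(\mu)$ with $\mu\notin\Pi$ are now nonzero multiples of a single function. For large $N$ there are at least $c'N^n$ pairwise nonproportional admissible $\mu\notin\Pi$ with $|\rho|\le N$ and $m\ne0$, where $c'=c'(n)>0$, because primitive lattice points have positive density. All of them occur in $F$, and they give distinct zeros of this function. For small $c$ we have $Z<c'N^n$, and the claim follows.

{\it Case (b).} Let $e_j$ be the unit vectors of $\Q^k$, and take $\mu_1=(0,e_1)$. The term $u_1^2$ contains the monomial $z_1^+z_1^-$ of frequency zero, so $\psi(e_1,0)=0$. Suppose that $\psi(e_i,0)=\psi(0,e_i)=0$ for $i<j$, where $j\ge2$. Let $u^\rho$ be the term of $F$ whose last variable is $u_j$, and let $(\rho,m)$ be admissible. Then $m_1$ and $m_j$ are odd, so $m\cdot\omega$ has a zero in $\Gamma^\circ$. There both of
$$\psi(\rho,\pm m)=\rho_j\,\psi(e_j,0)\pm m_j\,\psi(0,e_j)$$
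vanish, and hence so do $\psi(e_j,0)$ and $\psi(0,e_j)$.

For $j<k$ there are more than $Z$ pairwise nonproportional such $m$, once $R>2Z$. For $j=k$ there are at least $c'N^k$, namely the primitive vectors with odd entries in $[1,q]^k$, and $c'N^k>Z$ for small $c$. Lemmas \ref{zeros} and \ref{vanish} complete the induction and prove the claim.

In both cases, then, $D_\mu\sigma$ is a multiple of $D_\mu h$ by a factor independent of $\mu$. The $D_\mu$ span all derivatives in $(\xi,\eta)$, so $\sigma=\phi\,h^\nu$ with $\phi=\phi(u,y,\alpha)$. The coefficients of $h$ are coprime, so $\phi$ is a polynomial by Gauss's lemma. It has degree at most $w$ in $\alpha$, and $\{h,\sigma\}=0$ gives $X\phi=0$. Hence $\phi\in\C[\alpha]$ in case (a). In case (b), $\phi$ is a polynomial in the $I_i=z_i^+z_i^-$, and setting $u=0$ shows that its coefficients are polynomials in $\alpha$.

Now $K-\phi H(\alpha)^\nu$ belongs to $\cA$, has height at most $w$, and has lower degree than $K$. By induction, $K$ is a polynomial in $\alpha$, $H(\alpha)$ and, in case (b), the $I_i$.

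Finally apply Theorem \ref{structure} to $\tilde H(b)$. For all but finitely many $b$, each of its symmetries in $\cD_w$ is the value of an element of $\tilde\cA\cap\cD_w[b]$. By Lemma \ref{height}, Theorem \ref{iso} and the result just proved, it is a polynomial in $\tilde H$ in case (a). In case (b) it is a polynomial in the $k+1$ commuting operators $\tilde H,\tilde I_1,\dots,\tilde I_k$. Q.E.D.

\section{Conclusions and outlook}
CCM preserves superintegrability in all dimensions and for all orders, and no information about the dependence of the symmetries on the coupling constant is needed. The form (\ref{kmp}) guarantees that the order does not rise, but it cannot always be achieved. Its failure is controlled by the sharp inequality (\ref{main}). In particular, the least order of a superintegrable system is not an invariant of CCM, which a classification by order has to take into account.

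We have not determined the exact rate at which the order can grow. For even $n$, the best possible bound in part 1 of Theorem \ref{super} lies between constant multiples of $N^n$ and $N^{2n-1}$. Without first order terms, and for even $n\ge4$, it lies between constant multiples of $N^{n/2}$ and $N^{2n-1}$. The lower bounds concern fewer than $2n-1$ symmetries and use indefinite metrics. For superintegrable systems we have shown only that the order can double, and it remains open whether a bound linear in $N$ holds for them.

\end{document}
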